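\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\GL}{GL}
\title[Canonical forms for systems of forms]{Canonical forms for systems of bilinear and quadratic forms in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that tuples of matrices over any finite field can be brought to a canonical form under simultaneous congruence in polynomial time. The same holds for tuples of quadratic forms and, more generally, for systems of endomorphisms, bilinear maps and quadratic maps on a finite abelian group. The algorithm is of Las Vegas type, and it is deterministic in any fixed characteristic, including two.

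The data of the problem are a quadratic map and a ring whose units act on it. We shrink the ring by means of linear covariants until the quadratic map can be transferred to the multiplicity spaces. There it becomes a list of classical forms of five types, and every isometry of these forms lifts. What remains is the action of a $p$-group.

\medskip
\noindent\textsf{Keywords}: canonical forms, simultaneous congruence, quadratic forms in characteristic two; rings with involution, classical groups
\end{abstract}
\maketitle

\section{Introduction}

A single bilinear form over a field, or a pair of symmetric forms, can be classified by methods that go back to Weierstrass and Kronecker. For longer tuples of forms the problem is wild, and no list of normal forms is to be expected. One may still ask for an efficient procedure which selects one member of each equivalence class.

More precisely, let a group $G$ act on a set. A \emph{canonical form algorithm} computes from a point $x$ an element $g\in G$ such that $x\cdot g$ depends only on the orbit of $x$. This is more than an equivalence test. A test compares two given points, whereas a canonical form gives each orbit a name, so that orbits can be sorted and looked up. No general way of converting a test into a canonical form is known.

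For tuples of \emph{linear maps} over a finite field, a polynomial-time canonical form was found by Qiao and Sun \cite{QS}. They treat simultaneous conjugation and the left-right action. Over finite rings there is a polynomial-time isomorphism test for modules \cite{CT}.

For tuples of \emph{forms} the action is simultaneous congruence,
\[
 (B_1,\dots,B_\ell)\mapsto(g^{\mathrm t}B_1g,\dots,g^{\mathrm t}B_\ell g)\;,\qquad g\in\GL_n(\F_q)\;.
\]
It occurs in the study of $p$-groups of class two. Its analogue for quadratic forms is Patarin's isomorphism of polynomials with one secret \cite{Pat}. For odd $q$, Brooksbank and Wilson \cite{BW} computed isometry groups, and Ivanyos and Qiao \cite{IQ} gave a randomized polynomial-time equivalence test. That test has been extended to finite local principal ideal rings of odd residue characteristic \cite{GQSS}.

Characteristic two has been taken up in recent work on group isomorphism \cite{GIQS,Sun,GpI}. The best bound we know of in that literature is a test running in time $q^{O(n)}\mathrm{poly}(n,\ell)$; see \cite[Theorem 4.1 and Corollary 4.2]{GpI}. As for canonical forms, the case of a single quadratic form over $\Z/p^e$ is treated in \cite{DH}. We know of no earlier polynomial-time canonical form for general tuples under congruence, in any characteristic.

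The present paper supplies one. Let $V$ and $C$ be finite abelian groups, given as direct sums of cyclic groups of prime power order. A map $x:V\to C$ is called \emph{quadratic} if its polar form
\[
 \beta(v,w)=x(v+w)-x(v)-x(w)
\]
is biadditive. A \emph{system} on $V$ is a finite list of endomorphisms of $V$, biadditive maps $V\times V\to C$, and quadratic maps $V\to C$. An automorphism $g$ of $V$ acts on these by $a\mapsto g^{-1}ag$, $B\mapsto B(g\,\cdot,g\,\cdot)$ and $x\mapsto x\circ g$, respectively.

\begin{thm}\label{main}
There is an algorithm which, given a system $\mathbf s$ on $V$ and a unital subring $R\subset\End(V)$, computes $g\in R^\times$ such that $\mathbf s\cdot g$ depends only on $R$ and the $R^\times$-orbit of $\mathbf s$. It is deterministic and runs in time polynomial in the length of the input, given an oracle for factoring polynomials over the fields $\F_p$ with $p$ dividing $|V|$.
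\end{thm}

We emphasize that all maps are given on generators. Thus the running time is polynomial in $\log|V|$, $\log|C|$ and the length of the list. By \cite{Ber} the oracle can be replaced by a Las Vegas polynomial-time algorithm, or by a deterministic algorithm whose running time is also polynomial in $p$. Taking $V=\F_q^n$, $C=\F_q$ and $R=\mathrm M_n(\F_q)$, we obtain the following.

\begin{cor}\label{fields}
Canonical forms for $\ell$-tuples of $n\times n$ matrices over $\F_q$ under congruence, and for $\ell$-tuples of quadratic forms in $n$ variables under linear substitution, can be computed in Las Vegas time $\mathrm{poly}(n,\ell,\log q)$. In fixed characteristic, and in particular for even $q$, the algorithm is deterministic.
\end{cor}

Let us describe the proof and the sources of its ingredients. We work with one quadratic map $x$ and a ring $I$ whose units act on it. Whenever some datum attached to $x$ transforms linearly, we bring that datum to canonical form and replace $I$ by its centralizer. This principle is due to Belitskii \cite{Bel}; see also \cite{Ser}. We need it for bimodules over finite rings, and so we first extend the theorem of \cite{QS} to that setting.

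Next one would like to pass to the semisimple quotient of $I$. Its simple modules play the role of multiplicity spaces, and $x$ should induce classical forms on them. Such a transfer of forms, together with the sign that decides their parity, is developed in \cite{QSS} for additive categories with duality and in \cite{HHZ} for representations of compact groups. Passage to the semisimple quotient is also the basis of \cite{BW,IQ}. When $2$ is not invertible there is an obstacle: isometries of the transferred forms need not lift.

We remove this obstacle by further shrinking. The map $a\mapsto x\circ a$ is additive modulo the quadratic maps $w\mapsto\beta(w,bw)$ with $b\in I$. If it is nonzero modulo these, it provides a new linear covariant. If it is zero, we call the problem \emph{even}, and then the transfer works and all isometries lift. Additive conditions of this kind underlie the smooth models of automorphism groups of lattices constructed by Gan and Yu \cite{GY} and, in an iterated form, by Cho \cite{Cho}. The lifting is a Hensel argument in the manner of Wall \cite{Wall}.

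The sections are arranged as follows. Sect.~\ref{model} sets up the model, and Sect.~\ref{linear} treats the linear case. In Sect.~\ref{even} we reduce to even problems. These are classified in Sect.~\ref{classify}, which completes the proof of Theorem \ref{main}. Some concrete instances are collected in Sect.~\ref{real}.

\section{Systems of forms and their symmetry groups}\label{model}

The group $V$ is the direct sum of its primary parts, and $R$ is the product of the corresponding rings. Different primary parts are orthogonal for every biadditive map. Moreover, if $p^ev=0$ and $x$ is quadratic, then $0=p^ex(v)+\binom{p^e}{2}\beta(v,v)$, so the order of $x(v)$ is a power of $p$. We may therefore treat each prime separately. From now on all abelian groups are finite $p$-groups, and $V^*=\Hom(V,\Q/\Z)$.

\subsection{Conventions on computation}

A quadratic map is recorded by the values which it and its polar form take on the generators. All groups of maps used below are thus subquotients of explicit direct sums of cyclic groups. Kernels, images, quotients and solutions of linear equations are computable in deterministic polynomial time \cite{KB}.

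We store a subgroup by the Hermite normal form of its preimage in $\Z^n$, and we let the oracle return sorted monic factors. The output of a deterministic algorithm then depends only on the objects it receives, and not on the way they were found. A choice made by such an algorithm is called \emph{standard}. For example, every coset of a subgroup has a standard element.

The word \emph{compute} will always refer to deterministic polynomial time with the factoring oracle. We use two known facts. First, one can compute factorizations of polynomials over any finite extension of $\F_p$ \cite{Ber}. Second, by R\'onyai \cite{Ron}, for a finite-dimensional $\F_p$-algebra one can compute the radical, an isomorphism of the semisimple quotient with a product of matrix algebras over fields, and a zero divisor if there is one. In particular, a module over a semisimple algebra can be decomposed into simple summands.

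\subsection{Symmetry groups}

Let $W$ be an abelian group and $I\subset\End(W)$ a subring. \emph{We do not require that $1\in I$.} The associated group is
\[
 G_I=\{1+a:\ a\in I,\ 1+a\text{ invertible}\}\;.
\]
Let $J$ be the radical of $I$. It is nilpotent and contains $pI$, and we can compute
\[
 \bar I=I/J=\prod\nolimits_{i=1}^r\End_{k_i}(S_i)\;,\qquad S_i=k_i^{n_i}\;,
\]
with finite fields $k_i$. Here $r=0$ is allowed. If $I$ is the endomorphism ring of a module, then the $n_i$ are the multiplicities of its indecomposable summands, and for that reason we call the $S_i$ the \emph{multiplicity spaces}.

For $g=1+a$ put $\bar g=1+\bar a\in\bar I$. Since $J$ is nilpotent, $g$ is invertible if and only if $\bar g$ is. Hence we have an exact sequence
\[
 1\to G_J=1+J\to G_I\to\bar I^\times\to1\;.
\]

If $M$ is an $I$-bimodule, we write $gm=m+am$ and $mg=m+ma$, and let $G_I$ act on $M$ by $m\cdot g=g^{-1}mg$. The stabilizer of $m$ is $G_{I_m}$, where
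\[
 I_m=\{a\in I: am=ma\}\;.
\]
A one-sided module is regarded as a bimodule with zero action on the other side.

\subsection{Reduction steps}

A \emph{problem} is a pair $(I,x)$, where $x$ is a point of a right $G_I$-set. An object derived from $(I,x)$ is \emph{invariant} if it is unchanged when $x$ is replaced by another point of its orbit. Standard choices made from invariant data are invariant. A \emph{covariant} is a point $m(x)$ of an invariant $G_I$-set such that $m(x\cdot g)=m(x)\cdot g$.

\begin{defn}
A reduction step computes from $(I,x)$ an element $g\in G_I$ and a subring $I'\subset I$ such that $I'$ and the $G_{I'}$-orbit of $x\cdot g$ are invariant.
\end{defn}

After such a step every invariant of $(I',x\cdot g)$ is an invariant of $(I,x)$. Reduction steps can therefore be composed, and a canonical form for the new problem is one for the old problem.

\begin{lem}\label{step}
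Let $m$ be a covariant. Suppose that we can compute $g\in G_I$ so that $m(x)\cdot g$ is invariant, and that the stabilizer of this point is $G_{I'}$ for an invariant subring $I'$. Then $(g,I')$ is a reduction step.
\end{lem}

\begin{proof}
Two inputs in one orbit give outputs $x_1$ and $x_2=x_1\cdot g'$ with $g'\in G_I$ and $m(x_1)=m(x_2)$. Thus $g'$ fixes $m(x_1)$ and lies in $G_{I'}$.
\end{proof}

\subsection{The model}

All of our work will be directed at the following statement.

\begin{thm}\label{core}
Given a subring $I\subset\End(W)$ and a quadratic map $x:W\to C$, one can compute $g\in G_I$ such that $x\circ g$ is invariant.
\end{thm}

Let us see that this implies Theorem \ref{main}. Suppose that $\mathbf s$ consists of endomorphisms $a_i$, biadditive maps $B_j$ and quadratic maps $q_l$. Put $W=V\oplus V\oplus V^*$ and $I=\{(a,a,b^{\mathrm t}):a,b\in R\}$, and define
\[
 x(v,w,f)=\big(f(v),\ (f(a_iv))_i,\ (B_j(v,w))_j,\ (q_l(v))_l\big)\;.
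\]
This is a quadratic map. Replacing $\mathbf s$ by $\mathbf s\cdot g$ replaces $x$ by $x\circ(g,g,(g^{-1})^{\mathrm t})$, so equivalent systems give the same $G_I$-orbit.

On the other hand, for any $(g,g,g')\in G_I$ the map $x\circ(g,g,g')$ determines $\mathbf s\cdot g$. This is clear for the forms. As for the endomorphisms, the first component is the perfect pairing $\langle f,v\rangle=(g'f)(gv)$, and the next ones are $\langle f,g^{-1}a_igv\rangle$. Hence $\mathbf s\cdot g$ is invariant as soon as $x\circ(g,g,g')$ is.

\section{The linear case}\label{linear}

\begin{prop}\label{lin}
Given an $I$-bimodule $M$ and $m\in M$, one can compute $g\in G_I$ such that $m\cdot g$ is invariant.
\end{prop}

For a full matrix algebra over a finite field acting on tuples of matrices, this is the conjugation theorem of \cite{QS}. We give a complete proof, since we need arbitrary finite rings as well as the precise form of the running time.

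\subsection{Treating one layer}\label{layer}

Let $\delta(a)=ma-am$. This is a derivation, and for $g=1+a$ we have
\begin{equation}\label{move}
 m\cdot g=m+g^{-1}\delta(a)\;.
\end{equation}
If $\delta=0$, the orbit is a point and we are done. Otherwise let $M'$ be the sub-bimodule generated by $\delta(I)$. By \eqref{move} the orbit lies in $m+M'$. The derivation belonging to any other point of the orbit therefore also takes its values in $M'$. By symmetry, $M'$ and the coset $m+M'$ are invariant.

The quotient $M'/(pM'+JM'+M'J)$ is nonzero and semisimple. Using it, choose a standard maximal sub-bimodule $M''\subset M'$, and put $E=M'/M''$. Then $pE=JE=EJ=0$. Let $\bar\delta:I\to E$ be the induced derivation, which is nonzero. Its restriction to $J$ is a homomorphism of bimodules and depends only on $m+M'$. There are two cases.

\medskip\noindent\emph{(i) $\bar\delta(J)=E$.} For $j\in J$ we have $m\cdot(1+j)\equiv m+\delta(j)$ modulo $M''$. By solving a linear equation we make $m$ congruent modulo $M''$ to the standard element of $m+M'$. Lemma \ref{step}, applied to the covariant $m+M''$, gives a reduction step. The new ring is the kernel of the new $\bar\delta$. It is a proper subring of $I$ which still maps onto $\bar I$.

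\medskip\noindent\emph{(ii) $\bar\delta(J)=0$.} Let $A\cong\F_p\times\bar I$ be the algebra obtained by adjoining a new unit to $\bar I$. Then $\bar\delta$ defines a derivation $A\to E$, and this is inner because $A$ is separable. Consequently $(m+M')/M''$ contains elements which commute with $I$. Let $m_0$ be the standard one among them. Then
\[
 s=m-m_0\in E
\]
is a covariant which does not commute with $I$.

Let $S_0=\F_p$, with $I$ acting as zero, and let $S=S_0\oplus\dots\oplus S_r$. The semisimple algebra $A\otimes A^{\mathrm{op}}$ acts faithfully on $\End_{\F_p}(S)$. Thus the simple bimodule $E$ has a standard embedding in one of the spaces $\Hom_{\F_p}(S_j,S_i)$, and we regard $s$ as a nonzero map $S_j\to S_i$. If we can bring $s$ to a canonical form under $\bar I^\times$, then Lemma \ref{step} gives a reduction step to the proper subring $I_s$.

\medskip
At most $\log_p|I|$ steps of these two kinds can be made before $\delta$ vanishes. It therefore remains to deal with $s$ in case (ii).

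\subsection{The case where $I$ is split}\label{split}

Call $I$ \emph{split} if all $k_i$ equal $\F_p$. Starting with such a ring, we carry out the steps of Sect.~\ref{layer}. We maintain the condition that the image in $\bar I$ of the current ring $I'$ is
\[
 \prod\nolimits_i\End_{k_i'}(S_i)
\]
for certain invariant subfields $k_i'\subset\End_{\F_p}(S_i)$. Then the radical of $I'$ is $I'\cap J$, and we can use the same spaces $S_i$ throughout. Steps of kind (i) preserve the condition. In a step of kind (ii) we have $(i,j)\ne(0,0)$, because $s$ does not commute with $I'$. The following possibilities remain.

\begin{enumerate}
\item[(a)] \emph{$i=j$, and $k_i'$ and $s$ generate a field.} Then $s$ is $k_i'$-linear with irreducible minimal polynomial. We conjugate it to its rational canonical form in a standard $k_i'$-basis. This completes the step, and the condition holds with $k_i'$ replaced by $k_i'[s]$.

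\item[(b)] \emph{$i=j$, and the algebra generated by $k_i'$ and $s$ is not a field.} Being finite, this algebra has zero divisors. Compute a basis of it, consisting of words in $s$ and a standard basis of $k_i'$, by a breadth-first search in a fixed order. The selected words and the structure constants are unchanged when $s$ is conjugated by $\GL_{k_i'}(S_i)$. A zero divisor computed from the structure constants is therefore a covariant. Its kernel $U$ is a covariant subspace with $0\ne U\ne S_i$.

\item[(c)] \emph{$i\ne j$, and $s$ is not bijective.} Let $U$ be the kernel of $s$ if this is nonzero, and the image of $s$ otherwise. Again $U$ is a covariant nonzero proper subspace of one of the multiplicity spaces.

\item[(d)] \emph{$i\ne j$, and $s$ is bijective.}
\end{enumerate}

In cases (b) and (c) we interrupt the process. Let $m'$ be the current element. The $G_{I'}$-orbit of $(m',U)$ is an invariant of $(I,m)$, and hence so is its $G_I$-orbit. We now use the \emph{original} group $G_I$ to move $U$ to the standard subspace of its dimension. The stabilizer of that subspace is $G_{I''}$, where $I''=\{a\in I:aU\subset U\}$. As in Lemma \ref{step}, this gives a reduction step from $I$ to $I''$.

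Case (d) is handled in the same way. We use $G_I$ to move $s$ to the identity matrix in standard bases, and put $I''=I_s$. This also applies when $i$ or $j$ is zero.

In each of these cases $I''$ is a proper subring of $I$ containing $J$. It is again split: we have made one factor of $\bar I$ block triangular, or identified two factors, or deleted a factor $\F_p$. We start afresh with $I''$. There are at most $\log_p|I|$ interruptions, with at most $\log_p|I|$ steps between two of them. This proves Prop.~\ref{lin} for split rings.

\subsection{The general case}

By Sect.~\ref{split}, applied to the ring $\End_{\F_p}(S)$, we have canonical forms for tuples of endomorphisms of $S$ under conjugation. We use these to complete case (ii) for arbitrary $I$.

Let $z$ be the standard $\F_p$-basis of the center of $A$. The centralizer of $z$ in $\End_{\F_p}(S)$ is $A$. Compute the canonical form $(z',s')=\gamma^{-1}(z,s)\gamma$, which is invariant. The tuples $z$ and $z'$ define isomorphic modules over a product of fields. By choosing standard bases we thus find, from $z$ and $z'$ alone, an element $\gamma_0$ with $\gamma_0^{-1}z\gamma_0=z'$.

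Now $u=\gamma\gamma_0^{-1}$ commutes with $z$ and hence lies in $A^\times$. Furthermore $u^{-1}su=\gamma_0s'\gamma_0^{-1}$ is invariant. After multiplication by a scalar, $u$ is the identity on $S_0$ and therefore comes from $G_I$. This completes the proof of Prop.~\ref{lin}. \hfill$\square$

\medskip
In summary, every covariant $m$ with values in a bimodule gives a reduction step, and the new ring is the centralizer of the new value of $m$.

\section{Reduction to the even case}\label{even}

We return to a quadratic map $x:W\to C$ with polar form $\beta$.

\begin{defn}
The problem $(I,x)$ is admissible if $\beta(v,\cdot)=0$ implies $v=0$, and if every $a\in I$ has an adjoint $a^*\in I$, i.e., $\beta(av,w)=\beta(v,a^*w)$ for all $v,w\in W$.
\end{defn}

In that case $a\mapsto a^*$ is an involution of $I$. The polar form of $x\circ g$ is $\beta(\cdot,g^*g\,\cdot)$, and the corresponding adjoint of $a$ is $(g^*g)^{-1}a^*(g^*g)$. Thus admissibility is a property of the orbit. Note that the involution itself is \emph{not} invariant.

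\subsection{Passage to $W\oplus W^*$}

\begin{prop}
It suffices to prove Theorem \ref{core} for admissible problems.
\end{prop}

\begin{proof}
Using the cyclic decomposition of $C$, write $x=(q_1,\dots,q_\ell)$ with quadratic maps $q_j:W\to\Q/\Z$. On $\tilde W=W\oplus W^*$ consider
\[
 \tilde I=\{(a,b^{\mathrm t}):a,b\in I\}\;,\qquad \tilde x(v,f)=\big(f(v),q_1(v),\dots,q_\ell(v)\big)\;.
\]
Replacing $x$ by $x\circ g$ replaces $\tilde x$ by $\tilde x\circ(g,(g^{-1})^{\mathrm t})$. Moreover, $\tilde x\circ(g,g')$ determines $x\circ g$. So it is enough to treat $(\tilde I,\tilde x)$.

For a point of the orbit of $\tilde x$, let $\gamma_0,\dots,\gamma_\ell$ be the polar forms of its components. The form $\gamma_0$ is a perfect pairing, and $\tilde I$ is closed under $\gamma_0$-adjoints. Indeed, at $\tilde x$ the adjoint of $(a,b^{\mathrm t})$ is $(b,a^{\mathrm t})$, and the property persists along the orbit as above.

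Define $m_j\in\End(\tilde W)$ by $\gamma_j(v,w)=\gamma_0(v,m_jw)$. The tuple $m=(m_j)$ is a covariant in the bimodule $\End(\tilde W)^\ell$, and we perform the corresponding reduction step. The $m_j$ are self-adjoint for $\gamma_0$, so their centralizer $\tilde I_m$ is closed under $\gamma_0$-adjoints. For $a\in\tilde I_m$ we have
\[
 \gamma_j(av,w)=\gamma_0(v,a^*m_jw)=\gamma_j(v,a^*w)\;.
\]
Thus the new problem is admissible.
\end{proof}

\subsection{Linearizing the quadratic map}\label{linearize}

Let $(I,x)$ be admissible, and define quadratic maps $t(a)$ by
\[
 t(a)(w)=\beta(w,aw)\;.
\]
For $a,c,d\in\Z+I$ the following identities are immediate:
\begin{equation}\label{ids}
\begin{gathered}
 t(a^*)=t(a)\;,\qquad t(a)\circ c=t(c^*ac)\;,\\
 x\circ(c+d)=x\circ c+x\circ d+t(c^*d)\;.
\end{gathered}
\end{equation}
The polar forms of $t(a)$ and $x\circ c$ are $\beta(\cdot,(a+a^*)\,\cdot)$ and $\beta(\cdot,c^*c\,\cdot)$. When $x$ is replaced by $x\circ g$, the map $t$ becomes $a\mapsto t(g^*ga)$. Hence the groups $T=t(I)$ and $t(J)$ are invariant.

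\begin{defn}
An admissible problem $(I,x)$ is even if $x\circ a\in T$ for all $a\in I$.
\end{defn}

This too is a property of the orbit, since $gI=I$.

\begin{prop}\label{shrink}
If $(I,x)$ is admissible but not even, there is a reduction step to an admissible problem with a smaller ring.
\end{prop}

\begin{proof}
We construct two covariants. The purpose of the second is to keep the ring closed under adjoints.

Let $L$ be the group generated by $x$, $x\circ I$ and $T$, taken modulo $T$. By \eqref{ids} it is a right $I$-module under $[y]a=[y\circ a]$, and $[y\circ g]=[y]g$ for $g\in G_I$. The elements $[x]$ and $[x]g$ generate the same module. So $L$ is invariant, and $[x]\in L$ is a covariant.

Let $p^e$ be the exponent of $C$, and let $\Bil$ be the group of biadditive maps $W\times W\to C$. Make $\Z/p^e\oplus\Bil$ a right $I$-module by
\[
 (n,\gamma)a=(0,\gamma(\cdot,a\,\cdot))\;,\quad\text{so that}\quad(n,\gamma)g=(n,\gamma(\cdot,g\,\cdot))\;.
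\]
Let $N$ be the submodule generated by $(1,\beta)$. It is invariant, because passing to $x\circ g$ multiplies this generator by $g^*g\in G_I$. Since $\beta$ is nondegenerate and $I^*=I$, every element of $N$ is uniquely of the form $n(1,\beta)+(0,\beta(a\,\cdot,\cdot))$ with $n\in\Z/p^e$ and $a\in I$. We may therefore define a homomorphism of groups $\psi_x:N\to L$ by
\[
 \psi_x(1,\beta)=[x]\;,\qquad\psi_x(0,\beta(a\,\cdot,\cdot))=[x\circ a]\;.
\]

Consider the elements $\nu=(1,\beta(g\,\cdot,\cdot))$ and $\nu=(0,\beta(ga\,\cdot,\cdot))$, which generate $N$ as a group. The map $\psi_x$ sends them to $[x\circ g]$ and $[x\circ ga]$. By definition, $\psi_{x\circ g}$ takes the same values on the elements $\nu g$. Thus $\psi_{x\circ g}(\nu g)=\psi_x(\nu)$ for all $\nu\in N$. If $\Hom(N,L)$ is made a left $I$-module by $(a\psi)(\nu)=\psi(\nu a)$, this says that $\psi_{x\circ g}=g^{-1}\psi_x$.

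It follows that $m=([x],\psi_x)$ is a covariant in the bimodule $L\oplus\Hom(N,L)$. Perform the corresponding reduction step, and denote the new quadratic map again by $x$. An element $a$ centralizes $m$ if and only if $[x]a=0$ and $a\psi_x=0$. Since $\beta(c\,\cdot,a\,\cdot)=\beta(a^*c\,\cdot,\cdot)$, the second condition means that $[x\circ a^*c]=0$ for all $c\in\{1\}\cup I$. This is equivalent to $[x\circ a^*]=0$. Consequently
\[
 I_m=\{a\in I:\ x\circ a\in T\ \text{and}\ x\circ a^*\in T\}\;.
\]
This ring is closed under adjoints. It differs from $I$ because the problem is not even.
\end{proof}

The group $T$ shrinks along with $I$, so the new problem need not be even. But after at most $\log_p|I|$ applications of Prop.~\ref{shrink} it is. Since $W$ and $C$ stay fixed, the sizes of $L$ and $N$ remain polynomially bounded.

\begin{ex}
Let $W=\F_2^n\oplus\F_2^n$ and $x(v,w)=v^{\mathrm t}w$, with $I=\mathrm M_n(\F_2)$ acting diagonally. Then $T$ consists of the alternating forms. If $\mathbf 1$ denotes the all-one vector, $a^{\mathrm t}a$ is alternating exactly when $\mathbf 1^{\mathrm t}a=0$. The centralizer of our covariant is therefore $\{a:\mathbf 1^{\mathrm t}a=0,\ a\mathbf 1=0\}$. Thus the construction recovers the characteristic vector of the form.
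\end{ex}

\section{Classification of even problems}\label{classify}

Throughout this section $(I,x)$ is even. The involution preserves $J$ and so passes to $\bar I$.

\subsection{Transfer to the multiplicity spaces}

By \eqref{ids} and evenness,
\[
 P=\{x\circ j+t(j'):\ j,j'\in J\}
\]
is a subgroup of $T$. It is invariant, and it is stable under composition with elements of $\Z+I$. Put $\bar T=T/P$. The map $t$ induces a surjection $\bar t:\bar I\to\bar T$, and $G_I$ acts on $\bar T$ through $\bar I^\times$.

Choose $c\in I$ with $\bar c=1$, and define the \emph{transferred form}
\[
 \bar x=x\circ c+P\in\bar T\;.
\]
By \eqref{ids} this does not depend on $c$. It is a covariant, because $(x\circ g)\circ c=(x\circ gcg^{-1})\circ g$ and $gcg^{-1}$ is another lift of $1$.

\begin{lem}\label{kernel}
\begin{enumerate}
\item The kernel $K$ of $\bar t$ contains all $a-a^*$ and is stable under all maps $b\mapsto a^*ba$, where $a\in\bar I$. Every $b\in K$ satisfies $b+b^*=0$.
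\item If $\bar t(\bar b)=\bar x$, there are lifts $b\in I$ of $\bar b$ and $c\in I$ of $1$ such that
\[
 x\circ c=t(b)\;,\qquad b+b^*=c^*c\;.
\]
In particular, $\bar b+\bar b^*=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence follows from \eqref{ids}. If $t(b)=x\circ j+t(j')$, then comparison of polar forms gives $b+b^*=j^*j+j'+j'^*\in J$. This proves (1).

For (2) take arbitrary lifts $b_1$ and $c_1$, and write $t(b_1)=x\circ c_1+x\circ j+t(j')$ with $j,j'\in J$. By \eqref{ids}, the elements $c=c_1+j$ and $b=b_1-j'+c_1^*j$ satisfy $x\circ c=t(b)$. The second equation follows on taking polar forms.
\end{proof}

\subsection{Invariant choice of coordinates}

We wish to read $\bar x$ as a list of forms on the spaces $S_i$. The map $\bar t$ is not suitable for this, because it varies along the orbit. It will now be replaced by an invariant map.

Regard $\Bil$ as a right $I$-module through the second argument. The polar forms $\beta(\cdot,g^*g\,\cdot)$ of the maps $x\circ g$ all lie in one orbit for this one-sided action. By Prop.~\ref{lin} we can therefore compute an invariant form
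\[
 \beta_0=\beta(\cdot,u\,\cdot)\;,\qquad u\in G_I\;.
\]
It need not be symmetric. The anti-automorphism $\sigma(a)=u^{-1}a^*u$ is determined by $\beta_0(a\,\cdot,\cdot)=\beta_0(\cdot,\sigma(a)\,\cdot)$, and hence is invariant.

On the center $\prod k_i$ of $\bar I$ the maps $\sigma$ and $*$ agree. So the involution of the center is invariant. It permutes the factors by an involution $i\mapsto i'$ with $n_{i'}=n_i$. Let $\dagger$ be the involution of $\bar I=\prod\mathrm M_{n_i}(k_i)$ which transposes the matrices and applies $*$ to their entries. By the Skolem--Noether theorem there is $d\in\bar I^\times$ with $\sigma(a)=d\,a^\dagger d^{-1}$. It is found in each factor by solving linear equations, and we make the standard choice.

For $\varphi\in\bar I$ let $\tau(\varphi)\in\bar T$ be the class of $w\mapsto\beta_0(w,aw)$, where $a\in I$ is a lift of $d\varphi$. By construction $\tau$ is an invariant surjection. With $\rho=\bar ud$ we have
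\begin{equation}\label{tau}
 \tau(\varphi)=\bar t(\rho\varphi)\;,\qquad a^*=\rho\,a^\dagger\rho^{-1}\;,\qquad\tau(\varphi)\circ a=\tau(a^\dagger\varphi a)
\end{equation}
for $a,\varphi\in\bar I$.

From $a^{**}=a$ it follows that $\varepsilon=\rho^\dagger\rho^{-1}$ is central, and then $\rho^{\dagger\dagger}=\rho$ gives $\varepsilon\varepsilon^*=1$. When $x$ is replaced by $x\circ g$, the element $u$ becomes $(g^*g)^{-1}u$, and $\rho$ becomes $\bar g^{-1}\rho\,(\bar g^\dagger)^{-1}$. The relation $\rho^\dagger=\varepsilon\rho$ is preserved by this change. Thus the \emph{parity} $\varepsilon$ is invariant.

Finally, $(\rho\varphi)^*=\rho\,\varepsilon\varphi^\dagger$. Lemma \ref{kernel} therefore takes the following form.

\begin{prop}\label{blockdata}
The invariant group $\Lambda=\ker\tau$ satisfies $a^\dagger\Lambda a\subset\Lambda$ for all $a\in\bar I$, and
\[
 \Lambda_{\min}:=\{\varphi-\varepsilon\varphi^\dagger\}\ \subset\ \Lambda\ \subset\ \Lambda_{\max}:=\{\varphi:\varphi+\varepsilon\varphi^\dagger=0\}\;.
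\]
If $\bar x=\tau(\varphi)$, then $H=\varphi+\varepsilon\varphi^\dagger$ is invertible, namely $H=\rho^{-1}$.
\end{prop}

In the language of Bak \cite{Bak}, $\Lambda$ is a form parameter and $\varphi+\Lambda$ is a nonsingular quadratic form.

\subsection{Concrete description: the five types of block}\label{types}

A \emph{block} of $\bar I$ is a factor with $i=i'$, or the product of two factors with $i\ne i'$. Taking for $a$ the identity of a block in Prop.~\ref{blockdata}, we see that $\Lambda$ is the direct sum of its intersections with the blocks. Hence we may treat each block separately. We write $n=n_i$ and $k=k_i$.

Suppose that the block has a central element $z$ with $z+z^*=1$. Then every $\varphi\in\Lambda_{\max}$ equals $z\varphi-\varepsilon(z\varphi)^\dagger$, and so $\Lambda_{\min}=\Lambda_{\max}$. Such a $z$ exists unless $p=2$, $i=i'$ and $*$ is trivial on $k$.

In that exceptional case $\varepsilon=1$, and $\Lambda_{\min}$ and $\Lambda_{\max}$ consist of the alternating and the symmetric matrices. If some element of $\Lambda$ has a diagonal entry $\lambda\ne0$, then $\Lambda$ contains $\lambda vv^{\mathrm t}$ for every $v\in k^n$. Since $k$ is perfect, it follows that $\Lambda=\Lambda_{\max}$. Thus $\Lambda$ is always one of the two extremes.

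Whenever $\Lambda=\Lambda_{\max}$, the class $\varphi+\Lambda$ is determined by $H$, which satisfies $H=\varepsilon H^\dagger$. We obtain the following list, in which each type is labelled by the stabilizer of $\bar x$ in the block.

\begin{enumerate}
\item $i\ne i'$: \emph{linear type.} Here $H$ is determined by its component $H_i$. The normal form is $H_i=1$.

\item $i=i'$, and $*$ is nontrivial on $k$: \emph{unitary type.} By Hilbert's Theorem 90 there is a standard $\mu\in k^\times$ with $\mu^*=\varepsilon\mu$. The matrix $\mu H$ is Hermitian, and the normal form is $\mu H=1$.

\item $i=i'$, $*$ is trivial, $p$ is odd, and $\varepsilon=1$: \emph{orthogonal type.} The normal form is $H=\mathrm{diag}(1,\dots,1,\eta)$, where $\eta$ is $1$ or the standard nonsquare.

\item $i=i'$, $*$ is trivial, $\varepsilon=-1$, and $\Lambda=\Lambda_{\max}$: \emph{symplectic type.} This includes $p=2$. The matrix $H=\varphi-\varphi^{\mathrm t}$ is alternating, and the normal form is the standard symplectic matrix.

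\item $i=i'$, $*$ is trivial, $p=2$, and $\Lambda=\Lambda_{\min}$: \emph{orthogonal type in characteristic two.} The class $\varphi+\Lambda$ amounts to the quadratic form $v^{\mathrm t}\varphi v$, whose polar form $H$ is nondegenerate. The normal form is
\[
 v_1^2+v_1v_2+\eta v_2^2+v_3v_4+\dots+v_{n-1}v_n\;,
\]
where $\eta$ is $0$ or the standard element of absolute trace $1$.
\end{enumerate}

By the classification of forms over finite fields \cite{Tay}, each orbit contains exactly one of these normal forms. The transformation to normal form is computed as usual, by finding an orthogonal or symplectic basis and then solving equations in one variable with the oracle.

For odd $p$ this uses three facts, which we note can be realized without random choices. A nonsquare is found by starting from $-1$ and extracting square roots as long as possible. Norm equations in type (2) reduce to square roots, because the norm of a nonsquare is a nonsquare. Finally, in type (3) one must write some nonsquare as a sum of two squares. If $-1$ is a square in $k$, the form $v_1^2+v_2^2$ factors and this is immediate. Otherwise, bisection of $1,\dots,p-1$ finds a square $\lambda$ for which $\lambda+1$ is a nonsquare.

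We can therefore compute $g\in G_I$ such that $\bar x\circ\bar g$ is invariant.

\subsection{Lifting isometries}

The stabilizer of $\bar x$ is in general not of the form $G_{I'}$, so Lemma \ref{step} does not apply. The next result shows that this stabilizer causes no ambiguity beyond $G_J$.

\begin{prop}\label{lift}
Every $\bar g\in\bar I^\times$ which fixes $\bar x$ has a lift $g\in G_I$ with $x\circ g=x$.
\end{prop}

\begin{proof}
Let $D=\{a-a^*:a\in I\}$, so that $t(D)=0$. Its image in $\bar I$ is $\bar D=\rho\Lambda_{\min}$. We first assume that there is an element $\bar b$ with
\begin{equation}\label{strong}
 \bar t(\bar b)=\bar x\;,\qquad\bar g^*\bar b\,\bar g-\bar b\in\bar D\;.
\end{equation}
Choose $b$ and $c$ as in Lemma \ref{kernel}. For a lift $y\in I$ of $1-\bar g$ put $F(y)=y^*by-y$. Modulo $\bar D$ we have
\[
 \bar g^*\bar b\,\bar g-\bar b=\bar y^*\bar b\,\bar y-\bar b\,\bar y-\bar y^*\bar b\equiv\bar y^*\bar b\,\bar y-(\bar b+\bar b^*)\bar y=\overline{F(y)}\;.
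\]
Hence $F(y)\in D+J$.

Suppose that $F(y)\equiv j$ modulo $D$, with $j\in J^l$ and $l\ge1$. The element $1-y^*c^*c$ lies in $G_I$, since its image is $\bar g^*$. Put $\xi=(1-y^*c^*c)^{-1}j\in J^l$. Using $\xi^*by\equiv y^*b^*\xi$ and $b+b^*=c^*c$, we find
\[
 F(y+\xi)\equiv j+(y^*c^*c-1)\xi+\xi^*b\,\xi=\xi^*b\,\xi\pmod D\;.
\]
The right-hand side lies in $J^{2l}$. Since $J$ is nilpotent, we arrive at a lift $y$ with $F(y)\in D$. Then $g=1-cyc^*$ is a lift of $\bar g$, and by \eqref{ids} and $x\circ c=t(b)$,
\[
 x\circ g=x+t(b)\circ(-yc^*)-t(cyc^*)=x+t(F(y))\circ c^*=x\;.
\]

To remove assumption \eqref{strong}, it suffices to verify it for generators of the stabilizer of $\bar x$. We may take each generator to be supported in one block. By \eqref{tau}, the assumption says that $\bar g^\dagger\varphi\,\bar g-\varphi\in\Lambda_{\min}$ for some $\varphi$ with $\tau(\varphi)=\bar x$. This is automatic if $\Lambda=\Lambda_{\min}$ in the block.

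The only other case is the symplectic type with $p=2$. The symplectic group is generated by the transvections
\[
 v\mapsto v+\lambda H(v,v_0)\,v_0\qquad(\lambda\ne0,\ v_0\ne0)\;;
\]
see \cite{Tay}. Since $\Lambda$ contains all diagonal matrices, we may choose $\varphi$ so that $Q(v)=v^{\mathrm t}\varphi v$ satisfies $Q(v_0)=\lambda^{-1}$. Then
\[
 Q\big(v+\lambda H(v,v_0)v_0\big)=Q(v)+\big(\lambda+\lambda^2Q(v_0)\big)H(v,v_0)^2=Q(v)\;.
\]
Thus for this transvection $\bar g^{\mathrm t}\varphi\,\bar g-\varphi$ is alternating, as required.
\end{proof}

\begin{cor}\label{toJ}
Bringing $\bar x$ to normal form is a reduction step from $I$ to $J$.
\end{cor}

\begin{proof}
Let $x_1$ and $x_2=x_1\circ g$ be two points of the orbit with the same transferred form. Then $\bar g$ fixes $\bar x_1$. By Prop.~\ref{lift} it has a lift $g_0$ which fixes $x_1$. Hence $x_2=x_1\circ(g_0^{-1}g)$, and $g_0^{-1}g\in G_J$.
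\end{proof}

\subsection{The action of the radical}

We are left with the $p$-group $G_J$. It acts by automorphisms on the invariant abelian $p$-group $X$ generated by $x$, $x\circ J$ and $t(J)$. Orbit computations for such actions are well known \cite{Luks,ELO}. We include the argument in order to show that the time needed is polynomial in $\log p$.

The series $X\supset[X,G_J]\supset[[X,G_J],G_J]\supset\dots$ ends in zero and is computable from generators. Refine it in the standard way to a chain $X=X_0\supset X_1\supset\dots\supset0$ with quotients of order $p$. Each $X_l$ is stable under $G_J$, and $G_J$ acts trivially on the quotients.

We store a subgroup of $G_J$ by generators $g_1,\dots,g_h$ such that each $\langle g_{\nu+1},\dots,g_h\rangle$ has index $p$ in $\langle g_\nu,\dots,g_h\rangle$. For $G_J$ itself such generators come from a maximal chain of additive subgroups refining $J\supset J^2\supset\dots$, since every member of that chain is an ideal of $J$.

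Suppose that $x$ has been moved so that the coset $x+X_l$ is invariant, and that we know the stabilizer $G'$ of this coset. For $l=0$ this holds with $G'=G_J$. The map
\[
 \chi:G'\to X_l/X_{l+1}\cong\F_p\;,\qquad g\mapsto x\circ g-x\;,
\]
is a homomorphism which depends only on $x+X_l$. All points of the orbit in $x+X_l$ are related by elements of $G'$. So if $\chi=0$, the coset $x+X_{l+1}$ is already invariant, and its stabilizer is $G'$.

If $\chi\ne0$, let $\nu$ be the last index with $\chi(g_\nu)\ne0$. A suitable power of $g_\nu$ makes $x$ congruent modulo $X_{l+1}$ to the standard element of $x+X_l$. The stabilizer of the new coset is $\ker\chi$. Generators of the required kind are obtained by deleting $g_\nu$ and replacing each earlier $g_\kappa$ by $g_\kappa g_\nu^{-\chi(g_\kappa)/\chi(g_\nu)}$, where the exponent is any integer representative. Powers are computed by repeated squaring.

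At the end of the chain $x$ itself is invariant. This completes the proof of Theorem \ref{core}, and hence of Theorem \ref{main}. \hfill$\square$

\section{Realizations}\label{real}

Many equivalence problems of linear algebra arise from Theorem \ref{main} by a suitable choice of $R$. If $V$ is a module over a finite ring and $R$ is its endomorphism ring, we obtain canonical forms for tuples of bilinear, sesquilinear or quadratic forms over that ring. This covers $\Z/2^e$, and $V$ need not be free. If $R$ is block diagonal, we obtain canonical forms for representations of quivers with forms. We mention two further consequences.

\subsection{Classical groups}

\begin{cor}\label{relative}
Theorem \ref{main} remains true if $R^\times$ is replaced by the stabilizer $G_0\subset R^\times$ of a given system $\mathbf s_0$.
\end{cor}

\begin{proof}
Compute the canonical form $(\mathbf s_0',\mathbf s')=(\mathbf s_0,\mathbf s)\cdot g$. It depends only on the $G_0$-orbit of $\mathbf s$. By applying Theorem \ref{main} to $\mathbf s_0$ and to $\mathbf s_0'$, we find from these two systems alone an element $g_0$ with $\mathbf s_0\cdot g_0=\mathbf s_0'$. Then $gg_0^{-1}\in G_0$, and $\mathbf s\cdot gg_0^{-1}=\mathbf s'\cdot g_0^{-1}$ depends only on the $G_0$-orbit of $\mathbf s$.
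\end{proof}

In particular, tuples of matrices have polynomial-time canonical forms under conjugation by the finite orthogonal, symplectic and unitary groups. The same holds for tuples of subspaces: add to $V$ one auxiliary summand for each subspace, and include in the system an injection of that summand onto the subspace.

\subsection{Changing the basis of the target}

In the pseudo-isometry problem, $\GL_\ell(\F_q)$ is allowed to act as well, by taking linear combinations of the $\ell$ forms. Here a canonical form gives more than a test would, by Rosenbaum's method of bidirectional collision detection \cite{Ros}.

\begin{cor}
Equivalence of $\ell$-tuples of bilinear or quadratic forms on $\F_q^n$ under $\GL_n(\F_q)\times\GL_\ell(\F_q)$ can be decided deterministically in time $q^{\ell^2/2+O(\ell)}\,\mathrm{poly}(n)$.
\end{cor}

\begin{proof}
The pointwise stabilizers of the initial segments of a basis form a chain of subgroups of $\GL_\ell(\F_q)$ with successive indices at most $q^\ell$. One of them, say $\Gamma$, therefore has both order and index at most $q^{\ell^2/2+\ell}$. Enumerate $\Gamma$ and a set $\Delta$ of coset representatives with $\GL_\ell(\F_q)=\Delta\Gamma$.

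Two tuples $\mathbf s_1$ and $\mathbf s_2$ are equivalent if and only if some member of $\mathbf s_1\cdot\Delta$ is congruent to some member of $\mathbf s_2\cdot\Gamma$. Compute the canonical forms of both lists and sort them. The cost of deterministic factoring is absorbed in the factor $q^{O(\ell)}$.
\end{proof}

\subsection{On the hypotheses}

Both arithmetic hypotheses of Theorem \ref{main} are already visible for $1\times1$ matrices. Let $\lambda$ be a unit of $\Z/n$. The transformations which bring the forms $(\lambda^2)$ and $(1)$ to canonical form yield a square root of $\lambda^2$ that depends only on $\lambda^2$. For prime $n$, removing the oracle would therefore give a deterministic polynomial-time algorithm for square roots. For composite $n$, dispensing with the primary decomposition would give, by a random choice of $\lambda$, a randomized polynomial-time algorithm for factoring $n$.

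\begin{thebibliography}{99}

\bibitem{Bak} A.~Bak, \emph{$K$-theory of forms}, Ann. of Math. Stud. 98, Princeton University Press, 1981.

\bibitem{Bel} G.~Belitskii, Normal forms in matrix spaces, \emph{Integral Equations Operator Theory} 38 (2000), 251--283.

\bibitem{Ber} E.~R.~Berlekamp, Factoring polynomials over large finite fields, \emph{Math. Comp.} 24 (1970), 713--735.

\bibitem{BW} P.~A.~Brooksbank, J.~B.~Wilson, Computing isometry groups of Hermitian maps, \emph{Trans. Amer. Math. Soc.} 364 (2012), 1975--1996.

\bibitem{Cho} S.~Cho, A uniform construction of smooth integral models and a conjectural recipe for computing local densities, \emph{Int. Math. Res. Not.} (2018).

\bibitem{CT} I.~Cioc\u{a}nea-Teodorescu, The module isomorphism problem for finite rings and related results, arXiv:1512.08365.

\bibitem{DH} C.~Dubey, T.~Holenstein, Computing the $p$-adic canonical quadratic form in polynomial time, arXiv:1409.6199.

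\bibitem{ELO} B.~Eick, C.~R.~Leedham-Green, E.~A.~O'Brien, Constructing automorphism groups of $p$-groups, \emph{Comm. Algebra} 30 (2002), 2271--2295.

\bibitem{GY} W.~T.~Gan, J.-K.~Yu, Group schemes and local densities, \emph{Duke Math. J.} 105 (2000), 497--524.

\bibitem{GIQS} J.~A.~Grochow, G.~Ivanyos, Y.~Qiao, X.~Sun, Beyond odd characteristic: faster isomorphism testing of 2-groups of Frattini class 2, arXiv:2610.00874.

\bibitem{GQSS} J.~A.~Grochow, Y.~Qiao, K.~E.~Stange, X.~Sun, On the complexity of isomorphism problems for tensors, groups, and polynomials V: over commutative rings, arXiv:2611.00735.

\bibitem{HHZ} P.~Heinzner, A.~Huckleberry, M.~R.~Zirnbauer, Symmetry classes of disordered fermions, \emph{Comm. Math. Phys.} 257 (2005), 725--771.

\bibitem{IQ} G.~Ivanyos, Y.~Qiao, Algorithms based on $*$-algebras, and their applications to isomorphism of polynomials with one secret, group isomorphism, and polynomial identity testing, \emph{SIAM J. Comput.} 48 (2019), 926--963.

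\bibitem{KB} R.~Kannan, A.~Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix, \emph{SIAM J. Comput.} 8 (1979), 499--507.

\bibitem{Luks} E.~M.~Luks, Computing in solvable matrix groups, \emph{Proc. 33rd FOCS} (1992), 111--120.

\bibitem{Pat} J.~Patarin, Hidden fields equations (HFE) and isomorphisms of polynomials (IP): two new families of asymmetric algorithms, \emph{EUROCRYPT '96}, Lecture Notes in Comput. Sci. 1070, 33--48.

\bibitem{QS} Y.~Qiao, X.~Sun, Canonical forms for matrix tuples in polynomial time, \emph{Proc. 65th FOCS} (2024); arXiv:2409.12457.

\bibitem{QSS} H.-G.~Quebbemann, W.~Scharlau, M.~Schulte, Quadratic and Hermitian forms in additive and abelian categories, \emph{J. Algebra} 59 (1979), 264--289.

\bibitem{Ron} L.~R\'onyai, Computing the structure of finite algebras, \emph{J. Symbolic Comput.} 9 (1990), 355--373.

\bibitem{Ros} D.~J.~Rosenbaum, Bidirectional collision detection and faster deterministic isomorphism testing, arXiv:1304.3935.

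\bibitem{Ser} V.~V.~Sergeichuk, Canonical matrices for linear matrix problems, \emph{Linear Algebra Appl.} 317 (2000), 53--102.

\bibitem{Sun} X.~Sun, Faster isomorphism for groups of class 2, arXiv:2611.05920.

\bibitem{Tay} D.~E.~Taylor, \emph{The geometry of the classical groups}, Heldermann, Berlin, 1992.

\bibitem{Wall} C.~T.~C.~Wall, On the classification of Hermitian forms III: complete semilocal rings, \emph{Invent. Math.} 19 (1973), 59--71.

\bibitem{GpI} \emph{Testing isomorphism of finite groups in time polynomial in the group order}, arXiv:2612.33273.

\end{thebibliography}

\end{document}
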